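\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\minrank}{min-rank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{A Short Proof of the Minrank Bound for Random Graphs\\
over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Balla, Gishboliner, Mond, and Mousset proved that over any field, and
for any $n^{-1}\leq p\leq 1$, the minrank of the random graph $G(n,p)$ is with
high probability at least $\frac{n\log(1/p)}{80\log n}$. We give a short,
self-contained proof that uses only elementary linear algebra and the union
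bound. It replaces $80$ by $27$ and yields a stronger statement: with high
probability, the nonzero entries of every matrix of rank $k$ supported on
$G(n,p)$ can be covered by $O(\frac{k\log n}{\log(1/p)})$ rows and columns.
\end{abstract}

\section{Introduction}

This note concerns the rank of matrices whose off-diagonal nonzero entries are
confined to the edges of a graph.

\begin{definition}
Let $G$ be a graph on $[n]=\{1,\dots,n\}$ and let $\F$ be a field. A matrix
$M\in\F^{n\times n}$ is \emph{supported on $G$} if $ij$ is an edge of $G$ for
all $i\neq j$ with $M_{i,j}\neq 0$. The \emph{minrank} $\minrank_{\F}(G)$ is
the least rank of such a matrix with no zero on its diagonal.
\end{definition}

Haemers \cite{Ha} introduced this parameter as a bound on the Shannon capacity.
Over a finite field it is also the optimal length of a linear index
code \cite{BBJK}. The question of its value for the random graph $G(n,p)$ goes
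back to Knuth \cite{Kn} in the real case and to Lubetzky and Stav \cite{LS} in
the finite case. For constant $p$, the early lower bounds were of order
$\sqrt n$ \cite{Kn,LS,HL}. Golovnev, Regev, and Weinstein \cite{GRW} found the
correct order of magnitude for fields of size $n^{O(1)}$. Alon, Balla,
Gishboliner, Mond, and Mousset then removed the restriction on the field, using
the bound of R\'onyai, Babai, and Ganapathy \cite{RBG} on zero-patterns of
polynomials.

\begin{theorem}[\cite{ABGMM}]\label{thm:minrank}
For any field $\F=\F(n)$ and any $p=p(n)$ with $n^{-1}\leq p\leq 1$, the
inequality
\[
  \minrank_{\F}(G(n,p))\geq \frac{n\log(1/p)}{80\log n}
\]
holds with probability tending to $1$ as $n\to\infty$.
\end{theorem}

For fixed $p$ and positive semidefinite matrices, a bound of the same order
also follows from recent work of Chen and Zhang \cite{CZ} on the inertia bound.
Their argument is analytic and applies to the real and complex fields.

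Our purpose is to give a simpler proof of Theorem~\ref{thm:minrank}. It is
convenient to drop the condition on the diagonal and prove more. By a
\emph{line} of a matrix we mean a row or a column.

\begin{theorem}\label{thm:cover}
Let $\F$ be a field, let $n\geq 2$ and $0<p<1$, and put
\[
  L=1+\frac{26\log n}{\log(1/p)}.
\]
With probability at least $1-\frac{1}{n-1}$, the nonzero entries of every
matrix $M\in\F^{n\times n}$ supported on $G(n,p)$ can be covered by at most
$L\cdot\rank M$ lines.
\end{theorem}

It takes $n$ lines to cover the diagonal, so this gives
Theorem~\ref{thm:minrank}, with $27$ in place of $80$. The proof has two steps.
If $M$ has no such cover, then replacing some of its lines by zeros leaves a
product $XW^{-1}Y$ with at least $L$ times as many nonzero entries as any of
$X$, $W$, $Y$. A random graph is unlikely to support such a product.

\subsection{Remarks}

\begin{remark}[Relation to the earlier proofs]
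The plan of describing a submatrix by greedily chosen sparse row and column
bases is due to \cite{GRW}. Treating the entries of these bases as variables is
the idea of \cite{ABGMM}, and the linear independence argument in
Lemma~\ref{lem:random} is a special case of the one in \cite{RBG}.

The proof in \cite{ABGMM} rests on four lemmas: the inductive lemma of
\cite{GRW} on principal submatrices, a Tur\'an-type bound on the number of
nonzero entries, the theorem of \cite{RBG}, and a count of the zero-patterns of
matrices of given order, rank and sparsity. It ends with a sum over these three
parameters, and distinguishes three ranges of $p$.

We make two changes. First, we give up principal submatrices and remove rows
and columns independently. One minimization, of a kind familiar from the
packing of matroid bases \cite{Ed}, then replaces the induction. Second, we
record only a bound $t$ on the number of nonzero entries in $X$, $W$ and $Y$,
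and otherwise treat these matrices as unrelated. The polynomials that arise are
multilinear, and $t$ alone accounts for the vertex set, the rank, the bases and
the diagonal. The Tur\'an-type bound is therefore not needed, and the union
bound becomes $\sum_t n^{-t}$ for every $p$.
\end{remark}

\begin{remark}[Tightness]
A partition of $G$ into $k$ cliques gives a matrix of rank $k$ made of all-ones
blocks, so $\minrank_{\F}(G)\leq\chi(\overline G)$. For $G=G(n,p)$ with
$n^{-1}\leq p\leq 1-n^{-0.99}$, one has
$\chi(\overline G)=O(\frac{n\log(1/p)}{\log n})$ with high probability
\cite{Bo,JLR}. Hence, as observed in \cite{ABGMM}, Theorem~\ref{thm:minrank}
determines the order of the minrank in this range.
\end{remark}

\paragraph{Paper organization}
Section~2 contains the two steps of the proof, and Section~3 puts them
together. Section~4 discusses some extensions.

\section{Preliminaries}

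Fix a field $\F$ and an integer $n\geq 2$. The \emph{weight} $|A|$ of a matrix
or vector $A$ is the number of its nonzero entries. To \emph{erase} a line is
to replace all its entries by zeros.

\begin{definition}
Let $t$ be a positive integer. A matrix $A\in\F^{n\times n}$ is a
\emph{$t$-product} if $A=XW^{-1}Y$, where $X\in\F^{n\times r}$,
$W\in\F^{r\times r}$ and $Y\in\F^{r\times n}$ for some $1\leq r\leq n$, the
matrix $W$ is invertible, and $|X|,|W|,|Y|\leq t$.
\end{definition}

\noindent
The first lemma is deterministic.

\begin{lemma}\label{lem:erase}
Let $L\geq 1$, and suppose that the nonzero entries of $M\in\F^{n\times n}$
cannot be covered by at most $L\cdot\rank M$ lines. Then, for some $t\geq 1$,
one can erase lines of $M$ so as to obtain a $t$-product of weight at least
$Lt$.
\end{lemma}

\begin{proof}
Erase a set of lines from $M$, chosen so that the resulting matrix $A$
minimizes
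\[
  (\text{number of erased lines})+L\cdot\rank A.
\]
Comparison with the empty set shows that at most $L\cdot\rank M$ lines were
erased. Thus $A\neq 0$, and $r=\rank A\geq 1$. Also by minimality, lowering the
rank of $A$ by $j$ requires erasing at least $Lj$ further lines.

Scan the rows of $A$ from lightest to heaviest, keeping each row that is not in
the span of those already kept. The kept rows form an $r\times n$ matrix $Y$.
For $d\geq 1$, let $a_d$ and $y_d$ be the numbers of rows of weight at least
$d$ in $A$ and in $Y$, respectively. The rows of $A$ of weight less than $d$
span a space of dimension $r-y_d$, so erasing the other $a_d$ rows lowers the
rank by $y_d$. Hence $a_d\geq Ly_d$, and
\[
  |A|=\sum_{d\geq 1}a_d\geq L\sum_{d\geq 1}y_d=L|Y|.
\]
In the same way, some $r$ linearly independent columns of $A$ form a matrix $X$
with $|A|\geq L|X|$.

Let $W$ be the $r\times r$ submatrix in which the chosen rows and columns meet.
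The rows of $Y$ span those of $A$, so $A=PY$ for some matrix $P$. Restricting
to the chosen columns gives $X=PW$. As $X$ has rank $r$, the matrix $W$ is
invertible, and so $A=XW^{-1}Y$. Since $|W|\leq|Y|$, we may take
$t=\max(|X|,|Y|)$.
\end{proof}

\noindent
The second lemma shows that a random graph rarely supports a heavy $t$-product.

\begin{lemma}\label{lem:random}
Let $t\geq 1$, $L\geq 1$ and $0<p<1$. The probability that some $t$-product of
weight at least $Lt$ is supported on $G(n,p)$ is at most
$n^{12t}p^{(L-1)t/2}$.
\end{lemma}

\begin{proof}
Let $A=XW^{-1}Y$ be a $t$-product of weight at least $Lt$, and let $S(A)$ be
the set of positions of its nonzero off-diagonal entries. The matrix $X$ has at
most $t$ nonzero rows, hence so does $A$. Thus $A$ has at most $t$ nonzero
diagonal entries, and $S(A)$ has at least $(L-1)t$ elements.

The \emph{shape} of the factorization consists of the three sets of positions
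of the nonzero entries of $X$, $W$ and $Y$. These are nonempty subsets of
$[n]^2$ of size at most $t$, so there are at most $(n^{2t})^3=n^{6t}$ shapes.
The shape determines $r$, because $W$ has no zero row.

Fix a shape, and regard the nonzero entries of $X$, $W$ and $Y$ as distinct
variables, at most $3t$ in all. Each entry $f_{i,j}$ of $X\adj(W)Y$, where
$\adj$ denotes the adjugate, is a polynomial of degree at most one in each
variable. A factorization $A=XW^{-1}Y$ of this shape assigns values $x$ to the
variables, and $f_{i,j}(x)=\det(W)A_{i,j}$ is nonzero exactly when $A_{i,j}$
is.

Let $A$ range over the matrices of weight at least $Lt$ that have a
factorization of this shape. Let $S_1,\dots,S_m$ be the distinct
inclusion-minimal sets among the $S(A)$, and let $x_1,\dots,x_m$ be assignments
giving rise to them. The polynomials $g_a=\prod_{(i,j)\in S_a}f_{i,j}$ satisfy
\begin{equation}\label{eq:diagonal}
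  g_a(x_b)\neq 0\iff S_a\subseteq S_b\iff a=b,
\end{equation}
so they are linearly independent. They have degree less than $n^2$ in each
variable, and therefore $m\leq (n^2)^{3t}=n^{6t}$.

If one of these matrices $A$ is supported on $G(n,p)$, then for some $a$ all
pairs in $S_a$ are edges. For a given $a$, this prescribes at least $(L-1)t/2$
distinct edges, so it has probability at most $p^{(L-1)t/2}$. Summing over $a$
and over the shapes proves the lemma.
\end{proof}

\section{The Minrank of Random Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
A matrix supported on a graph remains so when lines are erased. Thus, if the
conclusion fails, Lemma~\ref{lem:erase} shows that $G(n,p)$ supports a
$t$-product of weight at least $Lt$ for some $t\geq 1$. Our choice of $L$ gives
$p^{(L-1)/2}=n^{-13}$, so by Lemma~\ref{lem:random} this has probability at
most
\[
  \sum_{t\geq 1}n^{12t}\,n^{-13t}=\frac{1}{n-1}.\qedhere
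\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minrank}]
There is nothing to prove for $p=1$, so let $n^{-1}\leq p<1$. Each line
contains just one diagonal entry. By Theorem~\ref{thm:cover}, with probability
at least $1-\frac{1}{n-1}$ we therefore have
\[
  \minrank_{\F}(G(n,p))\geq\frac{n}{L}
  =\frac{n\log(1/p)}{26\log n+\log(1/p)}
  \geq\frac{n\log(1/p)}{27\log n}.\qedhere
\]
\end{proof}

\section{Concluding Remarks and Open Problems}

\begin{itemize}
\item
Suppose that $G$ satisfies the conclusion of Theorem~\ref{thm:cover}. Padding
matrices with zeros shows that $\minrank_{\F}(H)\geq u/L$ for every induced
subgraph $H$ of $G$ on $u$ vertices. Khanna, Padaki, Singal, and Waingarten
\cite[Appendix~A]{KPSW} derived a bound of this kind from the argument of
\cite{ABGMM}.

\item
Theorem~5.1 of \cite{ABGMM} gives a lower bound of the same order for all
fields simultaneously, by appealing to a theorem of Nelson \cite{Ne}. Nelson's
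pigeonhole argument can be inserted directly into our proof.

\begin{theorem}
Let $n\geq 2$ and $n^{-1}\leq p\leq 1$. With probability at least
$1-\frac{1}{n-1}$, the graph $G=G(n,p)$ satisfies
$\minrank_{\F}(G)\geq\frac{n\log(1/p)}{35\log n}$ for all fields $\F$ at once.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:random}, let $A$ range over matrices over all
fields, and view $f_{i,j}$ and $g_a$ as polynomials with integer coefficients.
Then \eqref{eq:diagonal} still holds, with each $x_b$ in its own field. The
$2^m$ subset sums of $g_1,\dots,g_m$ are distinct: if exactly one of two sums
includes $g_b$, their difference takes the value $\pm g_b(x_b)\neq 0$ at $x_b$.

The absolute values of the coefficients of $f_{i,j}$ add up to at most
$r^2(r-1)!\leq n^n$, and trivially $m\leq 2^{n^2-n}$. So each coefficient of a
subset sum has absolute value at most $(2n^n)^{n^2-n}\leq n^{n^3-n}$, which
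leaves at most $n^{n^3}\leq 2^{n^4}$ possible values. There are at most
$n^{6t}$ monomials, whence $2^m\leq 2^{n^{6t+4}}$ and $m\leq n^{10t}$.
Lemma~\ref{lem:random} thus holds for all fields at once with $n^{16t}$ in
place of $n^{12t}$. The proofs in Section~3 now apply with $34$ in place
of $26$.
\end{proof}

\item
We have not tried to optimize the constants. Our argument does not answer the
question, raised in \cite{ABGMM}, of whether the real minrank of $G(n,1/2)$ is
typically $(1+o(1))\frac{n}{2\log_2 n}$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABGMM}
N. Alon, I. Balla, L. Gishboliner, A. Mond, and F. Mousset,
The minrank of random graphs over arbitrary fields,
\emph{Israel J. Math.} 235 (2020), 63--77. arXiv:1809.01873.

\bibitem{BBJK}
Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol,
Index coding with side information,
\emph{IEEE Trans. Inform. Theory} 57 (2011), 1479--1494.

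\bibitem{Bo}
B. Bollob\'as,
The chromatic number of random graphs,
\emph{Combinatorica} 8 (1988), 49--55.

\bibitem{CZ}
Z. Chen and X.-D. Zhang,
The order of the inertia bound for random graphs,
arXiv:2611.27000, 2026.

\bibitem{Ed}
J. Edmonds,
Lehman's switching game and a theorem of Tutte and Nash-Williams,
\emph{J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

\bibitem{GRW}
A. Golovnev, O. Regev, and O. Weinstein,
The minrank of random graphs,
\emph{IEEE Trans. Inform. Theory} 64 (2018), 6990--6995. arXiv:1607.04842.

\bibitem{Ha}
W. Haemers,
On some problems of Lov\'asz concerning the Shannon capacity of a graph,
\emph{IEEE Trans. Inform. Theory} 25 (1979), 231--232.

\bibitem{HL}
I. Haviv and M. Langberg,
On linear index coding for random graphs,
in \emph{Proc. IEEE International Symposium on Information Theory}, 2012.

\bibitem{JLR}
S. Janson, T. {\L}uczak, and A. Ruci\'nski,
\emph{Random Graphs}, Wiley, 2000.

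\bibitem{KPSW}
S. Khanna, A. Padaki, K. Singal, and E. Waingarten,
A polynomial space lower bound for diameter estimation in dynamic streams,
arXiv:2510.04918, 2025.

\bibitem{Kn}
D. E. Knuth,
The sandwich theorem,
\emph{Electron. J. Combin.} 1 (1994), A1.

\bibitem{LS}
E. Lubetzky and U. Stav,
Nonlinear index coding outperforming the linear optimum,
\emph{IEEE Trans. Inform. Theory} 55 (2009), 3544--3551.

\bibitem{Ne}
P. Nelson,
Almost all matroids are nonrepresentable,
\emph{Bull. London Math. Soc.} 50 (2018), 245--248. arXiv:1605.04288.

\bibitem{RBG}
L. R\'onyai, L. Babai, and M. K. Ganapathy,
On the number of zero-patterns of a sequence of polynomials,
\emph{J. Amer. Math. Soc.} 14 (2001), 717--735.

\end{thebibliography}

\end{document}
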